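\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{rmks}{Remarks}

\def\Z{{\mathbb Z}}
\def\hX{\widehat X}
\def\hM{\widehat M}
\def\W{{\mathcal W}}
\def\SP{{\mathcal{SP}}}
\def\D{{\mathcal D}}
\def\lev#1{{\mathcal L}(#1)}
\def\sm{\setminus}
\def\vphi{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Convexity of coverings of families]
{Global convexity of coverings of families over a Stein base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Galois covering of a complex surface fibered properly over an open
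Riemann surface is shown to be holomorphically convex if and only if
it contains no infinite chain of compact curves. The singular fibers
and the covering group are arbitrary. For a smooth family of compact
K\"ahler manifolds of dimension $q$ over a Stein manifold, every Galois
covering in which the fibers lift to noncompact manifolds is shown to
be $q$-complete. Over a simply connected base the covering need not be
Galois. These are global forms of theorems of Napier, Ohsawa,
Col\c toiu--Diederich, and Col\c toiu--V\^aj\^aitu.
\end{abstract}

\maketitle

\section*{Introduction}

Fraboni and Napier \cite{FN} construct $q$-convex exhaustion functions
on the lifting, to a covering space, of a fixed neighborhood of a
projective subvariety of dimension $q$. Applied to a fiber of a proper
holomorphic map $\pi\colon X\to S$, results of this kind describe a
covering $\hX$ of $X$ over \emph{small} open subsets of $S$. For fibers
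of dimension one, $\hX$ is holomorphically convex locally over $S$
unless it contains an infinite chain of compact curves
\cite{Nap,Col,Ohs,CD}. For a submersion with fibers of dimension $q$
whose liftings have no compact components, $\hX$ is $q$-complete
locally over $S$ \cite{CV}.

This paper is concerned with the global problem: \emph{if $S$ is Stein,
does $\hX$ itself have these properties?} This is a form of Serre's
problem. It is not a formal consequence of the local theorems, since a
locally Stein map to a Stein manifold may have a non-Stein total space
\cite{Sko,CL}. Mok's positive solution for one-dimensional fibers
\cite{Mok} requires holomorphic local triviality. Ohsawa \cite{Ohs}
answered the question for smooth families of curves over the disk. To
our knowledge, the cases of singular fibers, of bases of higher
dimension, and of fibers of higher dimension have remained open.

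A manifold is \emph{$q$-complete} if it has a $C^\infty$ exhaustion
function whose Levi form has at most $q-1$ nonpositive eigenvalues at
each point; thus $1$-complete means Stein. An \emph{infinite chain} is a
connected noncompact analytic curve all of whose irreducible components
are compact. Coverings are unramified and connected. There are two main
results.

\begin{thm}\label{smooth thm}
Let $\pi\colon X\to S$ be a proper holomorphic submersion of a connected
complex manifold onto a Stein manifold, with connected K\"ahler fibers
of dimension $q>0$. Let $\Upsilon\colon\hX\to X$ be a covering in which
the inverse image of a fiber has a noncompact component. If $\Upsilon$
is Galois, or if $S$ is simply connected, then $\hX$ is $q$-complete.
\end{thm}

\begin{thm}\label{surface thm}
Let $\pi\colon X\to S$ be a proper holomorphic map, with connected
fibers, of a connected smooth complex surface onto an open Riemann
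surface. A Galois covering of $X$ is holomorphically convex if and only
if it contains no infinite chain.
\end{thm}

The second theorem decides Shafarevich's question for each surface with
an irrational pencil, in terms of its singular fibers.

\begin{cor}\label{compact cor}
Let $X$ be a compact connected smooth surface with a fibration onto a
curve, and let $\hX\to X$ be a Galois covering with group $\Gamma$.
Assume that the fundamental group of a general fiber has image of
infinite index in $\Gamma$. (This holds for the universal covering if
the base has positive genus.) The following are equivalent:
\begin{enumerate}
\item[(i)] $\hX$ is holomorphically convex;
\item[(ii)] if $\Sigma$ is a connected curve in a fiber, and the
fundamental groups of the normalizations of its irreducible components
have finite images in $\Gamma$, then so does $\pi_1(\Sigma)$.
\end{enumerate}
In particular, $\hX$ is Stein if it contains no compact curve.
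\end{cor}

Bogomolov and Katzarkov \cite{BK} proposed fibered surfaces violating
(ii) as counterexamples to the Shafarevich conjecture. The corollary
says that no other obstruction occurs for such surfaces. The conjecture
is known for linear groups \cite{KR,EKPR}; for linear Galois coverings
of surfaces see also \cite{Liu,Lin}. Recent preprints give a
counterexample in dimension two \cite{O1}, and one in dimension four
whose universal covering has no compact curves \cite{O2}. None of these
results is used below.

The method is that of \cite{FN}. On the noncompact lifting of a fiber
one produces a subharmonic function, and one supplies positivity in the
transverse directions separately. The constants come from finitely many
local models in $X$, and the functions are patched within the cone of
functions whose Levi forms have positive traces on $q$-planes. Over a
large base, transverse positivity can come only from a function on $S$.
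The subharmonic function must therefore absorb its own mixed
derivatives, uniformly along the fiber. The new ingredient,
Proposition~\ref{local prop}, provides such functions on an arbitrary
covering of a fiber. It converts energy estimates into pointwise ones
by the iteration which Rubio de Francia \cite{RdF} introduced for
weighted norm inequalities. The patching over $S$ follows
Stehl\'e~\cite{Ste}.

\begin{rmks}
1. Teichm\"uller space is contractible and Stein. Hence, by
Theorem~\ref{smooth thm}, every infinite covering of the universal curve
over the Teichm\"uller space of genus $g\geq2$ is Stein.

2. Three cases are not settled here: non-Galois coverings of smooth
families over a multiply connected base, non-Galois coverings in the
presence of singular fibers, and singular fibers when $\dim X>2$.
\end{rmks}

\section{Positive traces and exhaustion functions}

Let $Y$ be a Hermitian manifold. For a $C^2$ function $\vphi$ and a
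$q$-dimensional subspace $E\subset T^{1,0}_yY$, let $\tr_E\vphi$ be the
trace of the restriction to $E$ of the Levi form $\lev\vphi$. The
following are versions with corners of the classes used in \cite{FN},
which go back to Grauert and Riemenschneider.

\begin{defn}
A function is of \emph{class $\W$} (\emph{class $\SP$}) if it is locally
the maximum of finitely many $C^2$ functions $\vphi$ with
$\tr_E\vphi\geq0$ (respectively, $\tr_E\vphi>0$) for all $E$. For $q=1$
we also allow $Y$ to be a reduced complex space. The functions $\vphi$
are then restrictions of $C^2$ (strictly) plurisubharmonic functions in
local embeddings.
\end{defn}

Both classes are stable under maxima, sums, and positive multiples, and
$\W+\SP\subset\SP$. A manifold with an exhaustion function of class
$\SP$ is $q$-complete. Indeed, regularized maxima and convolution give
local smooth approximations with a fixed positive lower bound on the
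traces, and these are patched as in the proof of Richberg's theorem
\cite[I.5.21]{Dem}. For $q=1$, a complex space with such an exhaustion
function is Stein by Narasimhan's theorem \cite{Nar}.

\begin{prop}\label{assembly prop}
Let $\sigma\geq0$ be a function of class $\W$ on $Y$. Assume the
following.
\begin{enumerate}
\item[(a)] Each compact set has a neighborhood carrying a function of
class $\SP$.
\item[(b)] For each $a>0$ there are compact sets
$D_1\subset D_2\subset\dots\subset\{\sigma\leq a\}$ with the following
property. If $K\subset\{\sigma\leq a\}$ is compact and $n$ is
sufficiently large, then $K\subset D_n$, and there is a function $\psi$
of class $\W$ near $D_{n+1}$ with $\psi<0$ on $K$ and $\psi>0$ on
$\overline{D_{n+1}\sm D_n}$.
\end{enumerate}
Then $Y$ has an exhaustion function of class $\SP$.
\end{prop}

\begin{proof}
By (a), the functions $\psi$ in (b) may be taken of class $\SP$.

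We first describe an extension step. Let $K\subset D\subset D'$ be
compact, and let $\vphi$ and $\psi$ be of class $\SP$ near $D$ and $D'$,
respectively. Suppose that $\psi<0$ on $K$ and $\psi>2c>0$ on $D'\sm D$.
Shrinking its domain, we may assume that $\vphi$ is bounded. For large
$A$, the function $A\psi$ on $\{\psi>c\}$ and the function
$\max(\vphi,A\psi)$ on $\{\psi<2c\}$ agree where both are defined. They
give a function of class $\SP$ near $D'$ which equals $\vphi$ on $K$,
is at least $\vphi$ on $D$, and is as large as we please on $D'\sm D$.

Now choose compact sets $K_1\subset L_1\subset K_2\subset L_2\subset\cdots$
whose interiors cover $Y$, as follows. Given $K_j$, take $a$ with
$\sigma<a-1$ on $K_j$, and let $L_j=D_n$, where the property in (b)
holds for $K_j$ at all indices $\geq n$. Suppose $\vphi_j$ is of class
$\SP$ near $L_j$. Finitely many extension steps carry $\vphi_j$ to a set
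$D_N\supset L_{j+1}\cap\{\sigma\leq a\}$. One more step carries it to
$D_N\cup L_{j+1}$: use $\psi=s+A(\sigma-a+1)$, with $s$ given by (a) and
$A$ large. We obtain $\vphi_{j+1}$ of class $\SP$ near $L_{j+1}$ with
\[
\vphi_{j+1}=\vphi_j\text{ on }K_j,\qquad
\vphi_{j+1}\geq\vphi_j\text{ on }L_j,\qquad
\vphi_{j+1}\geq j\text{ on }L_{j+1}\sm L_j.
\]
The sequence is locally stationary, and its limit is the required
function.
\end{proof}

\section{The graph of sheets}\label{graph section}

In Sections \ref{graph section}--\ref{cutoff section}, the map
$\pi\colon X\to S$ is as in Theorem~\ref{smooth thm} or
Theorem~\ref{surface thm}, and $S^\circ$ is the (connected) set of its
regular values. Fix a regular fiber $F$ and a point $x_0\in F$. We
consider an infinite covering $\Upsilon\colon\hX\to X$, put
$\Lambda=\Upsilon^{-1}(x_0)$, and assume that
\begin{equation}\label{H}
\text{$\pi_1(F,x_0)$ and $\pi_1(X,x_0)$ induce the same group of
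permutations of $\Lambda$.}
\end{equation}
Since $\pi$ is a smooth fiber bundle over $S^\circ$, the same is then
true for every regular fiber and base point. For $B\subset S$ we write
$\hX_B=(\pi\circ\Upsilon)^{-1}(B)$.

Condition \eqref{H} holds if $\pi$ is a submersion and $S$ is simply
connected, because $\pi_1(F)\to\pi_1(X)$ is then onto. Galois coverings
are reduced to it by the following lemma.

\begin{lem}\label{reduction lem}
Let $\pi$ be as in Theorem~\ref{smooth thm}, Theorem~\ref{surface thm},
or Corollary~\ref{compact cor}. Let $\hX\to X$ be Galois with group
$\Gamma$, and let $G\subset\Gamma$ be the image of $\pi_1(F)$. In the
case of the corollary, assume that $G$ has infinite index. Then
$X'=\hX/G$ has a map $X'\to S'$ as in Theorem~\ref{smooth thm} (in the
first case) or Theorem~\ref{surface thm} (in the other two), and the
fundamental group of a regular fiber maps onto $G$.
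\end{lem}

\begin{proof}
The subgroup $G$ is normal, because $\pi_1(\pi^{-1}(S^\circ))$ maps onto
$\pi_1(X)$. If $\pi$ is a submersion, then $X'$ is the pullback of $X$ to
a covering $S'$ of $S$, and a covering of a Stein manifold is Stein.

Let $X$ be a surface, and let $U$ be a small disk about a point $t$ of
the base. The quotient of $\pi_1(\pi^{-1}(U))$ by the image of the group
of a regular fiber is a quotient of $\pi_1(U\sm\{t\})=\Z$. It is finite:
a small loop about a component of $\pi^{-1}(t)$ of multiplicity $m$ is
trivial in $\pi^{-1}(U)$ and represents $m\in\Z$. So each component of
the inverse image of $U$ in $X'$ is proper over $U$. The Stein
factorizations of these components glue to a proper map $X'\to S'$ onto
a Riemann surface, whose general fibers are copies of fibers of $\pi$.
Finally, $S'$ is noncompact, either because it maps onto the open
surface $S$ or because $X'$ is noncompact.
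\end{proof}

\subsection*{Metrics}
Fix a $C^\infty$ strictly plurisubharmonic exhaustion function
$\sigma\geq0$ on $S$. Functions on $S$ are identified with their
pullbacks. Fix also a complete Hermitian metric on $X$ whose restriction
to each regular fiber is K\"ahler. For surfaces the last condition is
automatic. For submersions, smooth families of K\"ahler metrics exist
locally on $S$ by the Kodaira--Spencer stability theorem \cite{KS}, and
they are patched by a partition of unity on $S$. Adding the pullback of
a complete metric on $S$ gives completeness. We lift the metric to $\hX$
and denote the distance by $\dist$.

Fix finitely many generators of $\pi_1(F,x_0)$, and join each point of
$\Lambda$ to its images under them. By \eqref{H}, this makes $\Lambda$ a
connected graph of bounded degree. Let $d$ be the graph distance. There
are only finitely many homotopy classes of loops at $x_0$ of bounded
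length (cf.\ \cite[Section 1]{FN}). Hence, again by \eqref{H}, \emph{a
bound on either of $d(\lambda,\lambda')$ and $\dist(\lambda,\lambda')$
gives a bound on the other}.

For $x\in\hX$, let $\ell(x)$ be a point of $\Lambda$ nearest to $x$. Then
$\dist(x,\ell(x))$ is bounded on $\hX_B$ for $B\Subset S$, and $\ell$
takes finitely many values on each compact set.

\begin{lem}\label{order lem}
There is an enumeration $\lambda_1,\lambda_2,\dots$ of $\Lambda$ in which
each $\lambda_n$ is adjacent to some $\lambda_k$ with $k>n$.
\end{lem}

\begin{proof}
Exhaust $\Lambda$ by finite sets $\emptyset=A_0\subset A_1\subset\cdots$
whose complements have no finite components. Each point of
$A_{j+1}\sm A_j$ can be joined to $\Lambda\sm A_{j+1}$ by a path in
$\Lambda\sm A_j$. For $j=0,1,\dots$ in turn, list these points in
decreasing order of the length of a shortest such path.
\end{proof}

\subsection*{Dirichlet spaces}
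For $Z\subset\Lambda$ and a real function $f$ on $\Lambda$, put
\[
\|f\|_Z^2=\sum_{\text{edges }\lambda\lambda'}|f(\lambda)-f(\lambda')|^2
+\sum_{\lambda\in Z}f(\lambda)^2 .
\]
The graph is \emph{transient} if evaluation at a point is bounded with
respect to $\|\cdot\|_\emptyset$ on finitely supported functions.
Otherwise it is \emph{recurrent}. In that case there are finitely
supported functions of arbitrarily small norm $\|\cdot\|_\emptyset$ which
are $\geq1$ on a given finite set.

We call $Z$ \emph{admissible} if $Z\neq\emptyset$, or if $Z=\emptyset$ and
$\Lambda$ is transient. In the first case, let $\D_Z$ be the space of all
$f$ with $\|f\|_Z<\infty$. In the second, let $\D_\emptyset$ be the
completion of the space of finitely supported functions. Each $\D_Z$ is
a Hilbert space of functions with continuous point evaluations. The
operations $f\mapsto|f|$ and $f\mapsto\min(f,1)$ preserve $\D_Z$ and do
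not increase the norm. Put
$f^{[c]}(\lambda)=\max\{|f(\lambda')|:d(\lambda,\lambda')\leq c\}$. Then
\begin{equation}\label{D est}
\|f\|_Z\leq C\|f\|_{\ell^2},\qquad
\|f^{[c]}\|_Z\leq C_c\|f\|_Z,\qquad
|f(\lambda)|\leq(d(\lambda,Z)+1)\|f\|_Z,
\end{equation}
with constants independent of $Z$. For the second inequality, observe
that $f^{[c]}-|f|$ has $\ell^2$ norm at most a multiple of $\|f\|_Z$. In
particular, $f^{[c]}\in\D_Z$ whenever $f\in\D_Z$.

\section{A superharmonic majorant with controlled derivatives}

Fix $z_0\in S^\circ$, and put $M=\pi^{-1}(z_0)$ and
$\hM=\Upsilon^{-1}(M)$. By \eqref{H}, $\hM$ is connected. Choose a
coordinate ball $U_0\Subset S^\circ$ centered at $z_0$ and a $C^\infty$
trivialization of $\pi$ near $\overline U_0$. It lifts to an
identification $\hX_{U_0}=\hM\times U_0$.

Let $\nabla$ denote covariant differentiation on $\hM$, and let
$\partial_z$ denote differentiation in the real coordinates of $U_0$.
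For a $C^2$ function $w$, we use the pointwise seminorms
\[
|w|_0=|\partial_zw|+|\partial_z^2w|,\qquad
|w|_1=|\nabla w|+|\nabla^2w|+|\nabla\partial_zw|.
\]
Let $\Delta w$ be the trace of $\lev w$ on the tangent spaces of the
fibers. Since the fibers are K\"ahler, $\Delta$ is a fixed positive
multiple of their Laplace--Beltrami operator.

This section is devoted to the following fact. From now on, the positive
constants $c$ and $C$ never depend on $Z$ or on the functions involved.

\begin{prop}\label{local prop}
There are a ball $U\Subset U_0$ about $z_0$ and a constant $C$ with the
following property. For every admissible $Z$ and every nonzero $f\geq0$
in $\D_Z$, there are a function $f^\sharp\geq0$ in $\D_Z$ and a positive
$C^\infty$ function $w$ on $\hX_U$ such that
\begin{enumerate}
\item[(i)] $\|f^\sharp\|_Z\leq C\|f\|_Z$ and
$f\circ\ell\leq w\leq f^\sharp\circ\ell$;
\item[(ii)] $|w|_0+|w|_1\leq Cw$; and
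\item[(iii)] $|w|_1^2\leq Cw\cdot(-\Delta w)$ at each point $x$ with
$\dist(x,Z)>C$.
\end{enumerate}
\end{prop}

\subsection*{Discretization}
We compare $\hM$ with $\Lambda$ in the manner of Kanai \cite{Kan}. Cover
$M$ by coordinate balls $O_j\Subset O_j'$, $1\leq j\leq k$, and let
$\beta_j\in C^\infty_c(O_j)$ be nonzero functions forming a partition of
unity. Fix a path in $X$ from $x_0$ to each $O_j$. Lifting these paths,
we index the liftings $O_\nu$, $O'_\nu$, $\beta_\nu$ by the pairs
$\nu=(j,\lambda)$ with $\lambda\in\Lambda$. For a function $f$ on
$\Lambda$ we write $f(\nu)=f(\lambda)$. Let $\nu=(j,\lambda)$ and
$\nu'=(j',\lambda')$. Then:
\begin{itemize}
\item $d(\ell(x),\lambda)\leq C$ for $x\in O_\nu\times U_0$;
\item if $O'_\nu$ meets $O'_{\nu'}$, then $d(\lambda,\lambda')\leq C$;
\item if $d(\lambda,\lambda')\leq1$, then $O_\nu$ and $O_{\nu'}$ are
joined by a path in $\hM$ of length at most $C$.
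\end{itemize}
For the last assertion, note that the two balls are joined by a lifting
of one of finitely many paths in $X$ with endpoints in $M$. By
\eqref{H}, each of these paths has the same effect on all sheets as some
path in $M$.

Let $V=\sum_j\sum_{\lambda\in Z}\beta_{(j,\lambda)}$. Then $0\leq V\leq1$,
and the derivatives of $V$ are bounded independently of $Z$. Let $g_z$ be
the metric on $\hM\times\{z\}$, let $dv_z$ be its volume element, and put
$dv=dv_{z_0}$. Define
\[
Q_z(w,w')=\int_{\hM}\langle dw,dw'\rangle_{g_z}\,dv_z
+\int_{\hM}Vww'\,dv .
\]
If $Z\neq\emptyset$, let $H$ be the space of $w\in W^{1,2}_{\rm loc}(\hM)$
with $\|w\|_H^2=Q_{z_0}(w,w)<\infty$. If $Z=\emptyset$, let $H$ be the
completion of $C_c^\infty(\hM)$ in this norm. By the three assertions
above and the Poincar\'e inequality, the maps
\begin{equation}\label{transfer}
f\mapsto\sum_\nu f(\nu)\beta_\nu,\qquad
w\mapsto\overline w_j,\quad\text{where}\quad
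\overline w_j(\lambda)=
\frac{\int\beta_{(j,\lambda)}w\,dv}{\int\beta_{(j,\lambda)}\,dv},
\end{equation}
are bounded from $\D_Z$ to $H$ and from $H$ to $\D_Z$, uniformly in $Z$.
In particular, $H$ is a Hilbert space continuously embedded in
$W^{1,2}_{\rm loc}$. It is stable under $w\mapsto|w|$.

\subsection*{Sources and potentials}
A \emph{source} is a pair $(T,\mu)$, where $T\in H^*$ is nonnegative on
nonnegative functions, $\mu$ is a nonnegative function of $\nu$, and
\[
T(\phi)=\sum_\nu\mu(\nu)\int\beta_\nu\phi\,dv
\qquad\text{for all }\phi\in C_c^\infty(\hM).
\]
If $b\geq0$ is finitely supported, then
\begin{equation}\label{test}
\sum_\nu\mu(\nu)b(\nu)\leq C\,T\Bigl(\sum_\nu b(\nu)\beta_\nu\Bigr).
\end{equation}
It follows that $\|\mu\|_{\ell^2}\leq C\|T\|$.

The \emph{potential} of the source is the function $w(x,z)=w_z(x)$,
where $w_z\in H$ is determined by $Q_z(w_z,\cdot)=T$. Testing against the
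negative part of $w_z$ shows that $w\geq0$. With $\Delta_z$ the
Laplace--Beltrami operator of $g_z$, we have
\begin{equation}\label{pde}
-(\Delta_zw_z)\,dv_z+Vw_z\,dv=\sum_\nu\mu(\nu)\beta_\nu\,dv .
\end{equation}
We call the numbers $m(\nu)=\int\beta_\nu w_{z_0}\,dv$ the \emph{means} of
the source. Since $\Delta_{z_0}w_{z_0}\leq w_{z_0}$, the weak Harnack
inequality \cite[Theorem 8.18]{GT} gives
\begin{equation}\label{harnack}
w_{z_0}\geq c\,m(\nu)\quad\text{on }O_\nu .
\end{equation}
Fix a concentric ball $U_1\Subset U_0$.

\begin{lem}\label{upper lem}
The potential $w$ of a source $(T,\mu)$ is $C^\infty$. There are
nonnegative functions $f\in\D_Z$ and $a\in\ell^2$ with
$\|f\|_Z+\|a\|_{\ell^2}\leq C\|T\|$ such that
\[
w+|w|_0+|w|_1\leq f(\nu)\quad\text{and}\quad|w|_1\leq a(\nu)
\qquad\text{on }O_\nu\times U_1.
\]
\end{lem}

\begin{proof}
The metrics $g_z$ are liftings of a smooth family on the compact
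manifold $M$. So the forms $Q_z$ are uniformly coercive on $H$, and they
depend smoothly on $z$ in the operator norm, with bounds independent of
$Z$. Hence $z\mapsto w_z\in H$ is smooth, and
\begin{equation}\label{energy}
\|\partial_z^\alpha w_z\|_H\leq C_\alpha\|T\|
\qquad\text{for every multi-index }\alpha .
\end{equation}

Apply $\partial_z^\alpha$ to \eqref{pde}. The result is an elliptic
equation for $\partial_z^\alpha w_z$, in which the derivatives
$\partial_z^{\alpha'}w_z$ of lower order enter only through $\nabla$ and
$\nabla^2$. Subtract from $\partial_z^\alpha w_z$ its average over
$O'_\nu$. This affects the equation on $O_\nu'$ only if $O'_\nu$ meets
$\supp V$. In that case the Poincar\'e inequality bounds the average by
the part of $\|\partial_z^\alpha w_z\|_H$ coming from a neighborhood of
$O'_\nu$ of bounded radius. Interior estimates and induction on
$|\alpha|$ therefore bound $\sup_{O_\nu}|\nabla^i\partial_z^\alpha w_z|$,
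for $i\geq1$, in terms of the nearby values of $\mu$ and the nearby
parts of the norms $\|\partial_z^{\alpha'}w_z\|_H$, $\alpha'\leq\alpha$.
In particular, $w$ is smooth. The neighborhoods have bounded overlap, so
\[
\sum_\nu\sup_{O_\nu}|\nabla^i\partial_z^\alpha w_z|^2
\leq C_{i,\alpha}\|T\|^2\qquad(i\geq1,\ z\in U_0).
\]
Integrate over $U_0$ and apply the Sobolev inequality in $z$. We find
that
\[
a(\nu)=\sup_{O_\nu\times U_1}\sum_{|\alpha|\leq2}
\bigl(|\nabla\partial_z^\alpha w|+|\nabla^2\partial_z^\alpha w|\bigr)
\]
satisfies $\|a\|_{\ell^2}\leq C\|T\|$.

It remains to bound $w$ and $|w|_0$. Let $\chi\in C_c^\infty(U_0)$ equal
$1$ on $U_1$. For each $j$, expand the $\D_Z$-valued function
$z\mapsto\chi(z)\overline{(w_z)}_j$ in a Fourier series on a cube
containing $U_0$. By \eqref{transfer} and \eqref{energy}, the real and
imaginary parts of its coefficients $e_{j,\xi}$ have norms at most
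$C_N(1+|\xi|)^{-N}\|T\|$ for every $N$. Hence
\[
e=\sum_{j,\xi}(1+|\xi|)^2|e_{j,\xi}|
\]
is majorized by a function $e'\in\D_Z$ with $\|e'\|_Z\leq C\|T\|$. For
$|\alpha|\leq2$ and $z\in U_1$, the $\beta_\nu$-average of
$\partial_z^\alpha w_z$ is at most $Ce'(\nu)$ in absolute value, and the
oscillation of $\partial_z^\alpha w_z$ on $O_\nu$ is at most $Ca(\nu)$. By
\eqref{D est}, we may take
$f(\lambda)=C\bigl(e'(\lambda)+\sum_ja(j,\lambda)\bigr)$.
\end{proof}

The next lemma goes in the opposite direction. It is a discrete form of
the singular equation $-\Delta w=a^2/w$, whose solution has energy
$\int a^2$.

\begin{lem}\label{lower lem}
For any nonnegative $f\in\D_Z$ and $a\in\ell^2$, there is a source
$(T,\mu)$ with $\|T\|\leq C(\|f\|_Z+\|a\|_{\ell^2})$ whose means satisfy
\[
m(\nu)\geq f(\nu)\quad\text{and}\quad\mu(\nu)m(\nu)\geq a(\nu)^2
\qquad\text{for all }\nu.
\]
\end{lem}

\begin{proof}
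Let $I$ be a finite set of indices. For $\mu\geq0$ supported in $I$, put
$T_\mu(\phi)=\sum\mu(\nu)\int\beta_\nu\phi\,dv$ for all $\phi\in H$, and
consider
\[
J(\mu)=\tfrac12\|T_\mu\|^2-\sum_{\nu\in I}\mu(\nu)f(\nu)
-\sum_{\nu\in I,\ a(\nu)>0}a(\nu)^2\log\mu(\nu).
\]
Since $\|\mu\|_{\ell^2}\leq C\|T_\mu\|$, the function $J$ attains its
minimum. The derivative of $\frac12\|T_\mu\|^2$ with respect to
$\mu(\nu)$ is $m(\nu)$. At a minimum we therefore have, for $\nu\in I$,
\[
m(\nu)\geq f(\nu),\qquad\mu(\nu)m(\nu)=\mu(\nu)f(\nu)+a(\nu)^2 .
\]
Sum over $I$, and use \eqref{test}, the positivity of $T_\mu$, and
\eqref{transfer}. This gives
\[
\|T_\mu\|^2=\sum_\nu\mu(\nu)m(\nu)
\leq C\|T_\mu\|\,\|f\|_Z+\|a\|_{\ell^2}^2,
\]
which is the required bound for $T_\mu$.

Now let $I$ increase to the set of all indices. Along a subsequence,
$T_\mu$ converges weakly and $\mu$ converges pointwise. The limit is a
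source. Each mean is a continuous linear function of $T$, so the
inequalities pass to the limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local prop}]
Let $(T_0,\mu_0)$ be the source given by Lemma~\ref{lower lem} for the
pair $(f,0)$. Given $(T_n,\mu_n)$, let $(f_n,a_n)$ be the pair given by
Lemma~\ref{upper lem}, and let $(T_{n+1},\mu_{n+1})$ be the source given
by Lemma~\ref{lower lem} for $(f_n,a_n)$. Denote the means of
$(T_n,\mu_n)$ by $m_n$. We have $\|T_{n+1}\|\leq C_1\|T_n\|$. With
$\delta=1/(2C_1)$, put
\[
(T,\mu)=\sum_{n\geq0}\delta^n(T_n,\mu_n),\qquad
f^\sharp=\sum_{n\geq0}\delta^nf_n .
\]
Then $(T,\mu)$ is a source with means $m=\sum\delta^nm_n\geq f$, and
$\|f^\sharp\|_Z\leq C\|f\|_Z$. Let $w$ be its potential. Since
$f_n\leq m_{n+1}$, we have, on $O_\nu\times U_1$,
\begin{equation}\label{first}
w+|w|_0+|w|_1\leq f^\sharp(\nu)\leq\delta^{-1}m(\nu).
\end{equation}
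Since $a_n^2\leq\mu_{n+1}m_{n+1}$, the Cauchy--Schwarz inequality gives,
on the same set,
\begin{equation}\label{second}
|w|_1^2\leq\Bigl(\sum_n\delta^na_n(\nu)\Bigr)^2
\leq\delta^{-2}\mu(\nu)m(\nu).
\end{equation}

By \eqref{harnack} and the bound on $\partial_zw$ in \eqref{first}, there
is a ball $U\subset U_1$ about $z_0$, independent of $Z$ and $f$, such
that $w\geq c\,m(\nu)$ on $O_\nu\times U$. With \eqref{first}, this proves
(ii). As $w\not\equiv0$ and $\hX_U$ is connected, (ii) implies that
$w>0$.

At each point of $\hM$, some $\beta_\nu$ is at least $1/k$. If the point
is not in $\supp V$, then \eqref{pde} gives $-\Delta w\geq c\,\mu(\nu)$
for this $\nu$. Hence \eqref{second} proves (iii), since
$\supp V\times U$ lies within a bounded distance of $Z$.

Finally, $cf(\nu)\leq w\leq f^\sharp(\nu)$ on $O_\nu\times U$. To obtain
(i), carry out the construction for $Cf^{[C]}$ in place of $f$, and then
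replace $f^\sharp$ by $(f^\sharp)^{[C]}$. By \eqref{D est}, this changes
only the constants.
\end{proof}

\section{Cutoff functions with small transverse error}
\label{cutoff section}

We now produce bounded functions which separate a compact set from a
distant set of sheets. The negative parts of their traces are absorbed
by an arbitrarily small multiple of $\sigma$.

\begin{prop}\label{cutoff prop}
Let $B\Subset S^\circ$ be open. There is a constant $r>0$ such that the
following hold for every compact set $K\subset\hX$ and every
$\epsilon\in(0,1)$.
\begin{enumerate}
\item[(a)] For each $b>0$ there is a finite set $\Lambda_0\subset\Lambda$
such that, for every nonempty $Z\subset\Lambda\sm\Lambda_0$, there is a
function
\[
h\colon\{x\in\hX_B:\dist(x,Z)>r\}\to[-1,0]
\]
with the following properties:
\begin{enumerate}
\item[(i)] $h+\epsilon\sigma$ is of class $\W$;
\item[(ii)] $h(x)\leq-1+\epsilon$ if $x\in K$; and
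\item[(iii)] $h(x)\geq-\epsilon$ if $\dist(x,Z)\leq b$.
\end{enumerate}
\item[(b)] If $\Upsilon$ is Galois and $\Lambda$ is transient, there is a
function $h\colon\hX_B\to[-1,0]$ which satisfies {\rm(i)} and
{\rm(ii)}, and which is $\geq-\epsilon$ outside a compact subset
of~$\hX$.
\end{enumerate}
\end{prop}

For a $q$-dimensional subspace $E$, let $|\partial u|_E$ be the norm of
the restriction of $\partial u$ to $E$. We will use the inequality
\begin{equation}\label{trace ineq}
\tr_Eu\geq C^{-1}|\partial u|_E^2-C\tr_E\sigma\qquad\text{for all }E.
\end{equation}

\begin{lem}\label{pointwise lem}
At a point where a positive $C^2$ function $w$ satisfies the inequalities
{\rm(ii)} and {\rm(iii)} of Proposition~\ref{local prop}, the function
$u=-\log w$ satisfies \eqref{trace ineq}, with a uniform constant.
\end{lem}

\begin{proof}
We have $|u|_1\leq C|w|_1/w$ and $\Delta u\geq-\Delta w/w$. Hence
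\[
|u|_0+|u|_1\leq C,\qquad\Delta u\geq c\,|u|_1^2 .
\]
In particular, $\partial u$ and $\lev u$ are bounded. At the point
$(x_1,z_1)$, subtract from $u$ the function $z\mapsto u(x_1,z)$. The
Levi form of the latter has the vertical vectors in its kernel, and the
first two derivatives of the difference are bounded by $C|u|_1$ at the
point. So $|\lev u(e,e')|\leq C|u|_1$ for unit vectors $e,e'$ with $e$
vertical.

Let $P_E$ and $P_0$ be the orthogonal projections onto $E$ and onto the
vertical space. Put $t^2=\tr\bigl((1-P_0)P_E\bigr)$, so that
$t^2\leq C\tr_E\sigma$. Both projections have rank $q$. Therefore, with
respect to the vertical space and its orthogonal complement, the
diagonal blocks of $P_E-P_0$ have norm at most $t^2$, and the
off-diagonal blocks have norm at most $t$. It follows that
\[
\tr_Eu\geq\Delta u-C|u|_1t-Ct^2\geq\tfrac c2|u|_1^2-C't^2 .
\]
Since $|\partial u|_E^2\leq C(|u|_1^2+t^2)$, the lemma follows.
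\end{proof}

\begin{lem}\label{global lem}
Let $B\Subset S^\circ$ be open. There is a constant $C$ with the
following property. For every admissible $Z$ and every nonzero $f\geq0$
in $\D_Z$, there are a function $f^*\geq f$ in $\D_Z$ and a function $u$
on $\{x\in\hX_B:\dist(x,Z)>C\}$ such that
\[
\|f^*\|_Z\leq C\|f\|_Z,\qquad|u+\log f^*\circ\ell|\leq C,
\]
and $u$ is locally the maximum of finitely many $C^2$ functions
satisfying \eqref{trace ineq}.
\end{lem}

\begin{proof}
Cover $\overline B$ by finitely many balls $B_i$ as in
Proposition~\ref{local prop}. Put $f_0=f$. Given $f_n$, apply that
proposition over $B_i$ to get $w_{i,n}$ and $f^\sharp_{i,n}$, and put
$f_{n+1}=\sum_if^\sharp_{i,n}$. Then
$\|f_{n+1}\|_Z\leq C_2\|f_n\|_Z$. With $\delta=1/(2C_2)$, set
\[
f^*=\sum_n\delta^nf_n,\qquad w_i=\sum_n\delta^nw_{i,n}.
\]
Since $f_n\circ\ell\leq w_{i,n}\leq f_{n+1}\circ\ell$, we have
\[
f^*\circ\ell\leq w_i\leq\delta^{-1}f^*\circ\ell\quad\text{on }\hX_{B_i}.
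\]
By part (ii) of Proposition~\ref{local prop}, the series for $w_i$
converges locally in $C^2$, and $w_i$ again satisfies (ii). By the
Cauchy--Schwarz inequality, it also satisfies (iii). Thus
Lemma~\ref{pointwise lem} applies to $u_i=-\log w_i$, and
$|u_i-u_j|\leq\log(1/\delta)$ wherever both are defined.

Choose $\kappa_i\in C_c^\infty(B_i)$ with $0\leq\kappa_i\leq1$ and
$\max_i\kappa_i=1$ on $B$. Fix $A>\log(1/\delta)$, and put
\[
u(x)=\max\{u_i(x)+A\kappa_i(x):x\in\hX_{B_i}\}.
\]
Near $\partial B_i$, the $i$th term is smaller than another term, so $u$
is locally a maximum of $C^2$ functions. Adding $A\kappa_i$ preserves
\eqref{trace ineq} with a larger constant, because
$|\partial\kappa_i|_E^2+|\tr_E\kappa_i|\leq C\tr_E\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cutoff prop}]
Let $r=C$ be the constant of Lemma~\ref{global lem}. We may assume that
$K\neq\emptyset$. Choose $\tau>0$, and then $\eta>0$, so that
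\[
2C\tau\leq\epsilon,\qquad e^{C\tau}\eta^\tau\leq\epsilon .
\]
If $u$ satisfies \eqref{trace ineq}, then
\[
\tr_E(-e^{-\tau u})=\tau e^{-\tau u}
\bigl(\tr_Eu-\tau|\partial u|_E^2\bigr)\geq-C\tau e^{-\tau u}\tr_E\sigma,
\]
and the right side is at least $-\epsilon\tr_E\sigma$ where
$e^{-\tau u}\leq2$. Now let $f$ and $u$ be as in Lemma~\ref{global lem},
with $f\geq1$ on the finite set $\ell(K)$, and put
\[
h_f=\max(-e^{-\tau u},-1).
\]
Then $h_f$ satisfies (i). It satisfies (ii) because $u\leq C$ on $K$.
Moreover,
\begin{equation}\label{small}
h_f(x)\geq-\epsilon\quad\text{whenever }f^*(\ell(x))\leq\eta .
\end{equation}

Suppose first that $\Lambda$ is transient. Let $f_1\in\D_\emptyset$ be
the characteristic function of $\ell(K)$. Put $h_1=h_{f_1}$, which is
defined on all of $\hX_B$, and put $A=\{f_1^*>\eta\}$. If $\Upsilon$ is
Galois, the deck group acts transitively on the graph, so all point
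evaluations on $\D_\emptyset$ have the same norm. Every element of
$\D_\emptyset$ is then a uniform limit of finitely supported functions.
Thus $A$ is finite, and \eqref{small} proves (b). If $\Lambda$ is
recurrent, put $h_1=-1$ and $A=\Lambda$.

To prove (a), choose $c_0$ so that $d(\ell(x),\lambda)\leq c_0$ whenever
$x\in\hX_B$, $\lambda\in\Lambda$, and $\dist(x,\lambda)\leq b$. Let $A'$ be
the set of vertices within graph distance $c_0$ of $A$. We claim that
there are a finite set $\Lambda_0$ and a function $f_2\geq0$ with
\[
f_2\geq1\text{ on }\ell(K),\qquad f_2=0\text{ on }A'\sm\Lambda_0,\qquad
(c_0+1)\,C\,\|f_2\|_\emptyset\leq\eta .
\]
In the recurrent case, take $f_2$ finitely supported. In the transient
case, the function $\phi=\min(\eta^{-1}(f_1^*)^{[c_0]},1)$ belongs to
$\D_\emptyset$ and equals $1$ on $A'$. Take $f_2=2|1-\phi+\phi_0|$ and
$\Lambda_0=\supp\phi_0$, where $\phi_0$ is finitely supported and
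sufficiently close to $\phi$ in $\D_\emptyset$.

Given $Z\subset\Lambda\sm\Lambda_0$, put $Z'=Z\cap A'$. If $Z'=\emptyset$,
let $h=h_1$. Otherwise, regard $f_2$ as an element of $\D_{Z'}$, where
its norm is $\|f_2\|_\emptyset$, and let $h=\max(h_1,h_{f_2})$.
Properties (i) and (ii) are clear. Suppose that $\dist(x,Z)\leq b$. If
$\ell(x)\notin A$, then $h_1(x)\geq-\epsilon$ by \eqref{small}. If
$\ell(x)\in A$, then a point of $Z$ nearest to $x$ lies in $Z'$, and so
$d(\ell(x),Z')\leq c_0$. By \eqref{D est},
\[
f_2^*(\ell(x))\leq(c_0+1)\|f_2^*\|_{Z'}\leq\eta ,
\]
and hence $h_{f_2}(x)\geq-\epsilon$. This proves (iii).
\end{proof}

\section{The main results}

\begin{proof}[Proof of Theorem~\ref{smooth thm}]
By Lemma~\ref{reduction lem} and the remark preceding it, we may assume
\eqref{H}, with $\Lambda$ infinite. We verify the hypotheses of
Proposition~\ref{assembly prop} for $Y=\hX$.

Let $L\subset\hX$ be compact. Each lifted fiber is connected and
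noncompact, so it carries a smooth strictly subharmonic function
\cite{GW}. A smooth extension of this function has $\Delta>0$ on the
part of $L$ lying over nearby points of $S$. A partition of unity on $S$
now gives a function $s$ with $\Delta s>0$ on $L$. Since $\tr_E\sigma>0$
unless $E$ is vertical, $s+A\sigma$ is of class $\SP$ near $L$ for large
$A$. This proves (a).

For (b), fix $a>0$, and apply Proposition~\ref{cutoff prop} with
$B=\{\sigma<a+1\}$ and $\epsilon=1/(8a+8)$. Enlarge $r$ so that
$\dist(x,\ell(x))\leq r$ on $\hX_B$. With the enumeration of
Lemma~\ref{order lem}, put
\[
Z_n=\{\lambda_k:k>n\},\qquad
D_n=\{x:\sigma(x)\leq a,\ \dist(x,Z_n)\geq r+1\}.
\]
The set $D_n$ is compact, because
$\ell(D_n)\subset\{\lambda_1,\dots,\lambda_n\}$. Each compact set
$K\subset\{\sigma\leq a\}$ lies in $D_n$ for large $n$. Every point of
$\overline{D_{n+1}\sm D_n}$ is within distance $r+1$ of $\lambda_{n+1}$,
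which has a neighbor in $Z_{n+1}$. So these points are within a distance
$b$ of $Z_{n+1}$, with $b$ independent of $n$. For large $n$, we may
therefore apply Proposition~\ref{cutoff prop}(a) with $Z=Z_{n+1}$. The
function $\psi=h+\epsilon\sigma+\frac12$ is of class $\W$ near $D_{n+1}$,
negative on $K$, and positive on $\overline{D_{n+1}\sm D_n}$.
\end{proof}

Near the singular fibers we use the local theorem in the following form,
due to Col\c toiu and Diederich \cite{CD} (see also \cite{Nap,Col,FN}).

\begin{thm}\label{local thm}
Let $\pi\colon X\to S$ be a proper surjective holomorphic map, let
$\pi^{-1}(t)$ be a fiber of dimension one, and let $\hX\to X$ be a
covering. If the inverse image of $\pi^{-1}(t)$ is holomorphically
convex, that is, if it contains no infinite chain, then $\hX_U$ is
holomorphically convex for some neighborhood $U$ of $t$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{surface thm}]
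Holomorphic functions are constant on an infinite chain, so the
condition is necessary. Assume that $\hX$ contains no infinite chain. By
Lemma~\ref{reduction lem}, we may assume that $\pi_1(F)$ maps onto the
deck group $G$. If $G$ is finite, then $\hX\to S$ is proper and we are
done. So let $G$ be infinite. Then \eqref{H} holds, and $\Lambda$ is a
Cayley graph of $G$.

By Theorem~\ref{local thm}, $\hX_U$ is holomorphically convex for all
small disks $U$. The Remmert reductions of these sets glue to a reduced
complex space $Y$, with maps $\hX\to Y\to S$ of which the first is
proper. The part $Y_U$ of $Y$ over a small disk $U$ is Stein, and
$Y=\hX$ over $S^\circ$. It suffices to show that $Y$ is Stein, and for
this we verify the hypotheses of Proposition~\ref{assembly prop} with
$q=1$.

For (a), patch smooth strictly plurisubharmonic functions on the sets
$Y_U$ by a partition of unity on $S$. In local embeddings, the Levi form
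of the result is positive on the kernel of the differential of the map
to $S$. Adding a large multiple of $\sigma$ makes it positive near a
given compact set.

For (b), fix $a>0$ and a compact set $K\subset Y$ on which
$\sigma\leq a$. Let $t_1,\dots,t_m$ be the critical values in
$\{\sigma\leq a+1\}$. Choose disks $U_i'\Subset U_i\Subset U_i''$ about
$t_i$ so that the $U_i''$ are disjoint and each $Y_{U_i''}$ has a smooth
strictly plurisubharmonic exhaustion function $\vphi_i$. Let $s$ be a
holomorphic function on $S$ whose zeros are exactly the $t_i$, with
$|s|\leq1$ on $\{\sigma\leq a+1\}$. Choose $\gamma>0$ so that
$\gamma\log|s|\geq-\frac1{16}$ on $\{\sigma\leq a+1\}\sm\bigcup U_i'$, and
put
\[
B=\{\sigma<a+1,\ \gamma\log|s|>-1\}\Subset S^\circ,\qquad
\epsilon=\frac1{16(a+1)} .
\]

\emph{Passing the singular fibers.}
Let $\Omega\subset\{\sigma<a+1\}$ be a neighborhood of $K$ in $Y$.
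Suppose that $h$ is a function on $\Omega\cap Y_B$, with values in
$[-1,0]$, which satisfies (i) and (ii) of
Proposition~\ref{cutoff prop}. The function
\[
P=\max\bigl(h+\epsilon\sigma+\gamma\log|s|+\tfrac12,\ 0\bigr)
\]
vanishes where $\gamma\log|s|<-\frac34$. So it extends by zero to a
function of class $\W$ on $\Omega$. We have $P=0$ on $K$. Over the
complement of $\bigcup U_i'$, we have $P\geq\frac14$ wherever
$h\geq-\epsilon$. Suppose further that we are given functions $k_i$ of
class $\W$ on $\Omega\cap Y_{U_i}$ such that
\begin{equation}\label{k cond}
0\leq k_i\leq\tfrac14,\qquad k_i=0\text{ on }K,\qquad
h\geq-\epsilon\text{ on }\{k_i>0\}\cap Y_B .
\end{equation}
Then $k_i\leq P$ over $U_i\sm U_i'$. Hence the function $\psi_0$ which
equals $\max(P,k_i)$ over $U_i$, and $P$ elsewhere, is of class $\W$ on
$\Omega$. It vanishes on $K$. If $\Omega\supset D_{n+1}$ and $\psi_0>0$ on
$\overline{D_{n+1}\sm D_n}$, then subtracting a small constant gives the
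function required in (b).

By a theorem of Varopoulos \cite[Theorem 3.24]{Woe}, an infinite finitely
generated group with a recurrent Cayley graph has a subgroup of finite
index isomorphic to $\Z$ or $\Z^2$. We may replace $X$ at the outset by
the corresponding finite covering. So there are three cases.

\emph{Case 1: $\Lambda$ is transient.}
Let $h$ be given by Proposition~\ref{cutoff prop}(b), so that
$h\geq-\epsilon$ outside a compact set $L\subset Y$. Let $D_n$ be any
exhaustion of $\{\sigma\leq a\}$ by compact sets whose relative interiors
cover it. Let $\Omega\subset\{\sigma<a+1\}$ be a relatively compact
neighborhood of $D_{n+1}$. Fix $c$ with $\vphi_i<c$ on the part of
$K\cup L$ over $\overline U_i$ for each $i$. For small $\theta>0$,
depending on $n$, the functions $k_i=\theta\max(\vphi_i-c,0)$ satisfy
\eqref{k cond}. The resulting $\psi_0$ is positive outside the compact
set $L\cup\bigcup\{\vphi_i\leq c\}$, which is independent of $n$. This
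proves (b).

\emph{Case 2: $G=\Z$.}
The group acts properly on $Y$, and the quotient is proper over $S$.
Choose a continuous function $v$ on $Y$ which the generator increases
by $1$, and put
\[
D_n=\{\sigma\leq a,\ |v|\leq n\},\qquad
\Omega=\{\sigma<a+1,\ |v|<n+2\}.
\]
Fix $c$ with $\vphi_i<c$ on the part of $\{v=0\}$ over $\overline U_i$.
The function which equals $\max(\vphi_i-c,0)$ where $v\geq0$, and $0$
where $v\leq0$, is of class $\W$ on $Y_{U_i}$. For some integer $b_0$, it
is positive where $v\geq b_0$, and it is bounded where $v\leq b_0+2$.
There is a similar function for $-v$. Translate these two functions by
$\pm(n-b_0)\in G$, add them, and multiply by a small constant. We obtain
$k_i$ of class $\W$ on $\Omega\cap Y_{U_i}$ with
\[
0\leq k_i\leq\tfrac14,\qquad k_i=0\text{ where }|v|\leq n-b_0,\qquad
k_i>0\text{ where }|v|\geq n .
\]

Let $Z=\{\lambda\in\Lambda:|v(\lambda)|\geq n+c_1\}$. By periodicity, we
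may choose $c_1$, and then $b$, independently of $n$, so that the
following holds. All points of $\Omega\cap Y_B$ are at distance greater
than $r$ from $Z$, and those with $|v|\geq n-b_0$ are at distance at
most $b$. For large $n$, Proposition~\ref{cutoff prop}(a) then gives a
function $h$ on $\Omega\cap Y_B$ with $h\geq-\epsilon$ where
$|v|\geq n-b_0$. Thus \eqref{k cond} holds, and $\psi_0>0$ where
$|v|\geq n$. This proves (b), and with it the theorem for $G=\Z$.

\emph{Case 3: $G=\Z^2$.}
Let $S_1$ be a component of $\{\sigma<a+1\}\subset S$. For an irreducible
component $\Sigma$ of a fiber over $S_1$, let $G_\Sigma\subset\Z^2$ be the
image of the fundamental group of its normalization. Only finitely many
subgroups occur. Choose linearly independent surjective homomorphisms
$\rho_1,\rho_2\colon\Z^2\to\Z$, neither of which vanishes on a nonzero
$G_\Sigma$. Put $X_j=\hX_{S_1}/\ker\rho_j$.

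In $X_j$, as in $\hX_{S_1}$, the compact irreducible curves are those
lying over the curves $\Sigma$ with $G_\Sigma=0$. A connected union of
such curves $\Sigma$ has fundamental group with finite, hence trivial,
image in $\Z^2$, because $\hX$ contains no infinite chain. So $X_j$
contains no infinite chain, and it is holomorphically convex by Case~2.
The map $\hX_{S_1}\to X_1\times X_2$ identifies $\hX_{S_1}$ with a
component of the fiber product over $X$, and is therefore proper. Thus
$\hX_{S_1}$ is holomorphically convex, and $Y_{S_1}$ is Stein. It follows
that $\{\sigma<a+1\}\subset Y$ has a smooth plurisubharmonic exhaustion
function. Subtracting a constant from it, we get (b), with $D_n$ as in
Case~1.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{compact cor}]
By Lemma~\ref{reduction lem} and Theorem~\ref{surface thm}, $\hX$ is
holomorphically convex if and only if it contains no infinite chain.
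Since $\hX$ maps to the open Riemann surface $S'$, every such chain lies
over a connected curve in a fiber of $X$.

The irreducible curves over an irreducible curve of $X$ are compact
exactly when the group of its normalization has finite image in
$\Gamma$. The connected components over a connected curve $\Sigma$ are
compact exactly when $\pi_1(\Sigma)$ has finite image. So the absence of
infinite chains is equivalent to (ii). Finally, a connected noncompact
holomorphically convex surface without compact curves is Stein.
\end{proof}

\end{document}
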